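\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\nl}[2]{\|#2\|_{L^{#1}}}
\newcommand{\nh}[2]{\|#2\|_{H^{#1}}}
\newcommand{\nt}[1]{\|#1\|_{L^2(0,T)}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[A small solid body is negligible and obeys Stokes' law]{A small solid body in a planar fluid is negligible\\ and obeys Stokes' law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a rigid body of small diameter $\ep$ moving in a viscous incompressible fluid in $\R^2$. Its shape and its mass $m$ are arbitrary, and we assume only a bound on the initial energy. We show that the fluid velocity is close to a solution $U$ of the Navier-Stokes equations in the full plane, and that the center of mass is close to the solution of $mX''=4\pi\nu|\ln\ep|^{-1}(U(t,X)-X')$. In the limit, the body is a passive tracer, an inertial particle or a free particle according to whether $m|\ln\ep|$ tends to zero, to a positive number or to infinity. The error on the trajectory is $O(\ln|\ln\ep|/\sqrt{|\ln\ep|})$. The error on the fluid is $O(1/|\ln\ep|)$ when the initial velocity of the body is bounded. Both rates are optimal.
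\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a small rigid body immersed in a viscous fluid which occupies the rest of the plane. We want to know what happens to the fluid, and also to the body, when the diameter of the body tends to zero.

We start with the equations. Initially the body occupies a bounded connected open set $\Omega_0$ with Lipschitz boundary. It has a positive bounded density, mass $m$ and moment of inertia $\mathcal J$, and its center of mass is the origin. At time $t$ it occupies $\Omega(t)=h(t)+Q(t)\Omega_0$, where $Q(t)$ is the rotation of angle $\theta(t)$. The fluid has density 1 and viscosity $\nu>0$, and it fills $\F(t)=\R^2\setminus\overline{\Omega(t)}$. Its velocity $u$ vanishes at infinity, and
\begin{equation}\label{system}
\begin{gathered}
\partial_tu+u\cdot\na u-\nu\Delta u+\na p=0,\quad \dive u=0\quad\text{in }\F(t),\\
u=h'+\theta'(x-h)^\perp\quad\text{on }\partial\Omega(t),\\
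mh''=-\int_{\partial\Omega(t)}\Sigma n,\qquad \mathcal J\theta''=-\int_{\partial\Omega(t)}\Sigma n\cdot(x-h)^\perp.
\end{gathered}
\end{equation}
Here $x^\perp=(-x_2,x_1)$, the normal $n$ points into the body, and $\Sigma=2\nu D(u)-pI_2$, where $D(u)$ is the symmetric part of $\na u$.

We extend $u$ to $\Omega(t)$ by $h'+\theta'(x-h)^\perp$. We denote by $\rho$ the density of the whole system, equal to 1 in $\F(t)$. The initial velocity is a divergence free field $u_0\in L^2(\R^2)$ of the form $\ell_0+\omega_0x^\perp$ in $\Omega_0$.

We use the notion of solution of \cite{HI}. A \emph{weak solution} of \eqref{system} consists of locally Lipschitz functions $h,\theta$ vanishing at $t=0$ and of a divergence free field $u\in L^2_{\rm loc}([0,\infty);H^1(\R^2))$, equal to $h'+\theta'(x-h)^\perp$ in $\Omega(t)$, with the following two properties. First,
\begin{equation}\label{weak0}
-\int_0^\infty\!\!\int_{\R^2}\rho u\cdot(\partial_t\varphi+u\cdot\na\varphi)+2\nu\int_0^\infty\!\!\int_{\R^2}D(u):D(\varphi)=\int_{\R^2}\rho(0)u_0\cdot\varphi(0)
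\end{equation}
for all divergence free $\varphi\in H^1((0,\infty)\times\R^2)$ which vanish for large $t$ and satisfy $D(\varphi)=0$ in $\Omega(t)$. Second, for almost all $t$,
\begin{equation}\label{energy0}
\int_{\R^2}\rho|u|^2(t)+4\nu\int_0^t\!\!\int_{\R^2}|D(u)|^2\leq E_0:=\int_{\R^2}\rho(0)|u_0|^2.
\end{equation}
For the existence theory we refer to \cite{TT} and to the discussion in \cite{HI}. Our estimates apply to every weak solution.

Let us review what is known about the fluid. A fixed shrinking obstacle was treated by Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL}. Lacave and Takahashi \cite{LT} proved convergence to the Navier-Stokes equations in $\R^2$ for a moving disk of fixed density and small data. He and Iftimie \cite{HI} allowed large data and any body contained in a disk of radius $\ep$, provided that $m/\ep^2\to\infty$. Feireisl, Roy and Zarnescu \cite{FRZ} treated bounded densities, assuming that the initial data converge strongly and that the area of the body is bounded below by a power of its diameter.

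Less is known about the body. In \cite{LT} the trajectories converge, but their limit is not identified. Bravin and Ne\v casov\'a described two extreme regimes. In \cite{BN1} they showed that the limit motion has constant velocity if $m$ is bounded below. In \cite{BN2} they showed that the body follows the flow if the limit data belong to $H^k$ with $k>2$, if the mass and the error on the initial data are algebraically small, and if the density and the area satisfy suitable lower bounds. Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ} recently obtained a result of the latter type for clouds of disks, again for a classical limit solution and well-prepared data. The papers \cite{FRZ,BN1,BN2,BFRZ} also cover dimension three, and \cite{FRZ,BFRZ} allow many bodies.

Here we consider one body in the plane, and we remove all the hypotheses except the bound on the energy. Set
\begin{equation*}
\ep=\diam\Omega_0,\qquad L=\ln\frac1\ep,\qquad \tau=\frac{mL}{4\pi\nu}.
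\end{equation*}
Let $U$ be the Leray solution of the Navier-Stokes equations in $\R^2$ with initial data $U_0=\mathbb P(\one_{\F(0)}u_0)$, where $\mathbb P$ is the Leray projector. Let $X$ be the solution of
\begin{equation}\label{ode}
\tau X''=U(t,X)-X',\qquad X(0)=0,\quad X'(0)=\ell_0.
\end{equation}
It exists and is unique, see Section \ref{prelim}. Our main result is the following.

\begin{teo}\label{main}
Let $\nu,E,T>0$. There exist $C,\ep_0>0$, depending only on $\nu,E,T$, such that every weak solution with $E_0\leq E$ and $\ep\leq\ep_0$ satisfies
\begin{equation}\label{mainbody}
\|h-X\|_{L^\infty(0,T)}+\tau\|h'-X'\|_{L^\infty(0,T)}\leq C\frac{\ln L}{\sqrt L}.
\end{equation}
Moreover, for every $s\in(0,\frac12]$ there exists $C_s$, depending only on $\nu,E,T,s$, such that
\begin{equation}\label{mainfluid}
\|u-U\|_{L^2(0,T;H^{1-s}(\R^2))}\leq C_s\frac{1+\min(1,\sqrt\tau)|\ell_0|}{L}.
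\end{equation}
\end{teo}

The constants do not depend on the shape of the body, on its mass, or on the way the mass is distributed. Since $m|\ell_0|^2\leq E$, we have
\begin{equation}\label{lambda}
\lambda:=\min(1,\sqrt\tau)|\ell_0|\leq\sqrt{EL/(4\pi\nu)}.
\end{equation}
So the right-hand side of \eqref{mainfluid} is always $O(L^{-1/2})$, and it is $O(L^{-1})$ if $\ell_0$ is bounded. Letting $\ep\to0$, we obtain the following description of the limit.

\begin{teo}\label{limit}
Consider a sequence of bodies with diameters $\ep_n\to0$, masses $m_n$ and initial velocities $\ell_n$, and let $(u_n,h_n,\theta_n)$ be associated weak solutions. Assume that the initial energies are bounded and that $\one_{\F_n(0)}u_n(0)\rightharpoonup v_0$ weakly in $L^2(\R^2)$. Let $v$ be the Leray solution in $\R^2$ with initial data $v_0$, and let $T>0$.

Then $u_n\rightharpoonup v$ weakly in $L^2(0,T;H^1)$ and $\one_{\F_n}u_n\rightharpoonup v$ weak$\ast$ in $L^\infty(0,\infty;L^2)$. In addition, with $\tau_n=m_n|\ln\ep_n|/(4\pi\nu)$:
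\begin{enumerate}
\item If $\tau_n\to0$ and $\tau_n\ell_n\to a$, then $h_n$ converges locally uniformly on $(0,T]$ to the solution of
\[Z'=v(t,Z),\qquad Z(0)=a.\]
The convergence is uniform on $[0,T]$ if $a=0$.
\item If $\tau_n\to\tau_*\in(0,\infty)$ and $\ell_n\to\ell$, then $h_n$ converges in $W^{1,\infty}(0,T)$ to the solution of
\[\tau_*Z''=v(t,Z)-Z',\qquad Z(0)=0,\quad Z'(0)=\ell.\]
\item If $\tau_n\to\infty$ and $\ell_n\to\ell$, then $h_n$ converges in $W^{1,\infty}(0,T)$ to $t\mapsto t\ell$.
\end{enumerate}
\end{teo}

The first assertion removes the condition $m/\ep^2\to\infty$ from \cite[Theorem 3]{HI}. If the densities are bounded below, then $u_n$ is bounded in $L^\infty(0,\infty;L^2)$ and the factor $\one_{\F_n}$ can be dropped.

The second assertion shows that the critical mass is $1/|\ln\ep|$. The energy bound gives $\tau_n|\ell_n|\leq C\sqrt{m_n}|\ln\ep_n|$. Hence case (1) holds with $a=0$ whenever $m_n|\ln\ep_n|^2\to0$. In particular, a body of bounded density always follows the flow, even for weakly convergent $L^2$ data. This identifies the limit trajectory in \cite{LT}. When $|\ln\ep_n|^{-2}\lesssim m_n\ll|\ln\ep_n|^{-1}$, a nonzero $a$ is compatible with bounded energy: the body jumps to $a$ at time zero and follows the flow afterwards. In case (1) we do not claim the strong convergence of $h_n'$, which is obtained in \cite{BN2,BFRZ} for well-prepared data.

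Finally, the rates in Theorem \ref{main} are attained.

\begin{teo}\label{sharp}
Let $\nu,E,T>0$. There exists $c>0$ such that, for all small $\ep$, the following holds for the homogeneous disk of diameter $\ep$ with $\tau=1$.
\begin{enumerate}
\item There is a solution with $E_0\leq E$ and $|\ell_0|=1$ such that $\|u-U\|_{L^2(0,T;L^2)}\geq c/L$.
\item There is a solution with $E_0\leq E$ such that $\|h-X\|_{L^\infty(0,T)}\geq c\ln L/\sqrt L$.
\end{enumerate}
\end{teo}

Let us explain the proof. We test the equations against a Stokeslet centered at $h(t)$, made constant at the scale $\ep$ and cut off at a scale $R$. This gives a drag law in which the ambient velocity is the average of $u$ at the scale $R$. The shape of the body is absorbed by a corrector, defined variationally, which rotates with the body. The drag law bounds the force exerted on the fluid. An energy estimate in $H^{-s}$ then bounds $u-U$, well enough to replace the average of $u$ by $U(t,h(t))$ in the drag law.

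Several ingredients come from earlier work. Cutting off the stream function, and defining an auxiliary field $\Xi$ by duality, are taken from \cite{HI}. Test functions which are constant near the body are used in \cite{FRZ,BN1}, and the idea of bounding $h'$ by the dissipation is from \cite{FRZ}. Local Stokes flows are the test functions of Allaire \cite{Al} in the homogenization of fixed obstacles, where the planar drag is also independent of the shape. The coefficient $4\pi\nu/L$ is the leading term of the classical Oseen-Lamb formula for the drag on a cylinder.

Section \ref{prelim} contains the a priori bounds, and Section \ref{test} the construction of the test functions. We prove the drag law in Section \ref{drag} and estimate the fluid velocity in Section \ref{fluid}. Theorems \ref{main} and \ref{limit} are proved in Section \ref{pass}, and Theorem \ref{sharp} in Section \ref{opt}.

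\section{Notation and preliminary results}\label{prelim}

From now on $E_0\leq E$ and $t\in[0,T]$. The letter $C$ denotes constants depending at most on $\nu,E,T$, and $\ep$ is small in terms of these three numbers. Norms and integrals in $x$ are over $\R^2$ unless a domain is indicated. We write $B(x,r)$ for the open disk, $B_r=B(0,r)$, and $\na^\perp=(-\partial_2,\partial_1)$. We fix a radial function $\eta\in C_0^\infty(B_2)$ equal to 1 on $B_1$.

The center of mass lies in the closed convex hull of the body, so $\Omega(t)\subset B(h(t),\ep)$. For divergence free $H^1$ fields we have $2\int D(u):D(\varphi)=\int\na u:\na\varphi$. Therefore \eqref{energy0} gives
\begin{equation}\label{energy}
\|u(t)\|_{L^2(\F(t))}^2+m|h'(t)|^2+2\nu\int_0^t\nl2{\na u}^2\leq E_0.
\end{equation}
We will only use divergence free test functions $\varphi\in H^1((0,T)\times\R^2)$ which are equal in $\Omega(t)$ to a Lipschitz function $c(t)$ of time alone. Multiplying them by functions of $t$, we deduce from \eqref{weak0} that for almost all $t$
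\begin{equation}\label{weak}
\Bigl[\int_{\F}u\cdot\varphi+mh'\cdot c\Bigr]_0^t+\nu\int_0^t\!\!\int\na u:\na\varphi=\int_0^t\!\!\int_{\F}u\cdot(\partial_t\varphi+u\cdot\na\varphi)+\int_0^tmh'\cdot c'.
\end{equation}
At time 0 the bracket is evaluated with $u_0$ and $\ell_0$.

We need a particular averaging kernel. Fix a smooth function $f$ on $[0,\infty)$ such that $f=0$ on $[0,1]$ and $f(\xi)=-\ln\xi$ for $\xi\geq2$. Set
\begin{equation*}
g(\xi)=\xi^2f''(\xi)+3\xi f'(\xi),\qquad \kappa(x)=-\frac{g'(|x|)}{4\pi|x|},\qquad\kappa_r(x)=r^{-2}\kappa(x/r).
\end{equation*}
Since $g=0$ on $[0,1]$ and $g=-2$ on $[2,\infty)$, the function $\kappa$ is smooth, radial, supported in $\{1\leq|x|\leq2\}$ and of integral 1. The averages around the body are denoted by
\begin{equation*}
\bar u_r(t)=(\kappa_r*u(t))(h(t)),\qquad \bar U_r(t)=(\kappa_r*U(t))(h(t)).
\end{equation*}
For $0<s\leq\frac12$ we have $\int|\widehat\kappa(rk)|^2|k|^{2s-2}dk\leq Cs^{-1}r^{-2s}$, and hence
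\begin{equation}\label{moll}
\nl\infty{\kappa_r*v}\leq Cs^{-1/2}r^{-s}\nh{1-s}v.
\end{equation}

The first lemma explains why the diameter is the only geometric quantity that matters.

\begin{lem}\label{rigid}
Let $S\subset B_1$ be a connected open set of diameter 1. If $v\in H^1(B_2)$ is equal to $a+\omega x^\perp$ in $S$, then
\[|\omega|+\|v-a\|_{L^2(B_2)}\leq C\|\na v\|_{L^2(B_2)}\]
with a universal constant $C$.
\end{lem}

\begin{proof}
After a rotation, the projection of $S$ on the first axis is an interval $I$ of length 1. Let $P=I\times(-1,1)\subset B_2$ and $z=v-a-\omega x^\perp$. On almost every vertical segment of $P$ the function $z$ vanishes somewhere. Thus $\|z_j\|_{L^2(P)}\leq2\|\partial_2z_j\|_{L^2(P)}$ for $j=1,2$.

Let $\mu$ be the mean of $v$ on $B_2$, so that $\|v-\mu\|_{L^2(B_2)}\leq C\|\na v\|_{L^2(B_2)}$. Since $\partial_2z_2=\partial_2v_2$, we get
\[\|\mu_2-a_2-\omega x_1\|_{L^2(P)}\leq C\|\na v\|_{L^2(B_2)}.\]
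As $I\subset[-1,1]$ has length 1, this bounds $|\omega|$ and $|\mu_2-a_2|$. The inequality for $j=1$, where $\partial_2z_1=\partial_2v_1+\omega$, then bounds $|\mu_1-a_1|$.
\end{proof}

We introduce
\begin{equation*}
Y(t)=1+\nl2{\na u(t)}+\nl2{\na U(t)},\qquad w=\one_{\{|x-h(t)|>\ep\}}u.
\end{equation*}
By the energy inequalities, $\nt Y\leq C$ and $\nl2w+\nl2U\leq C$.

\begin{lem}\label{apriori}
For almost all $t$ and all $r\leq e^{-2}$,
\begin{gather*}
\nh1u\leq CY,\qquad\nl4w^2\leq CY,\qquad|\bar u_r|\leq C\sqrt{\ln(1/r)}\,Y,\\
|h'|\leq C\sqrt L\,Y,\qquad\ep|\theta'|\leq CY.
\end{gather*}
\end{lem}

\begin{proof}
The Poincar\'e inequality in $B(h,2\ep)$ gives $\|u\|_{L^2(B(h,\ep))}\leq C\nl2w+C\ep\nl2{\na u}$, which implies the first bound.

From any point outside a disk, one can reach infinity along a horizontal half-line, and along a vertical one, without meeting the disk. So $|w(x)|^2$ is bounded both by $2\int|w||\partial_1u|\,dx_1$ and by $2\int|w||\partial_2u|\,dx_2$. Multiplying and integrating, we get $\nl4w^4\leq4\nl2w^2\nl2{\na u}^2$.

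The third bound follows from \eqref{moll} with $s=1/\ln(1/r)$. Finally, the field
\begin{equation}\label{rescaled}
\widetilde u(y)=Q^Tu(t,h+\ep Qy)
\end{equation}
is equal to $Q^Th'+\ep\theta'y^\perp$ in $S=\Omega_0/\ep$. It satisfies $\nl2{\na\widetilde u}=\nl2{\na u}$ and $\int\kappa\widetilde u=Q^T\bar u_\ep$. Lemma \ref{rigid} gives $\ep|\theta'|+|h'-\bar u_\ep|\leq C\nl2{\na u}$, and the last two bounds follow.
\end{proof}

We turn to $U$, which is unique \cite{Li} and smooth for $t>0$. The next estimates are classical, and we recall their proof. The interpolation argument is the one used in \cite{Gi}.

\begin{lem}\label{smooth}
We have $\|U\|_{L^2(0,T;L^\infty)}\leq C\nl2{U_0}$ and $\int_0^Tt\nl\infty{\na U}^2dt\leq C$.
\end{lem}

\begin{proof}
The sublinear map which sends $v$ to the function $t\mapsto\nl\infty{e^{\nu t\Delta}v}$ is of weak type $(1,1)$ and of type $(\infty,\infty)$. By the Marcinkiewicz theorem it is of type $(2,2)$. This bounds the linear part of $U$. The $L^\infty$ norm of the Duhamel term is at most
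\[C\int_0^t(t-t')^{-3/4}\nl4{U(t')}\nl2{\na U(t')}\,dt'.\]
The function $\nl4U\nl2{\na U}$ has norm at most $C\nl2{U_0}^2$ in $L^{4/3}(0,T)$. The Hardy-Littlewood-Sobolev inequality now gives the first estimate.

The vorticity $\varpi=\curl U$ satisfies $\int_0^T\nl2\varpi^2\leq C$ and
\[
\frac d{dt}\nl2\varpi^2+2\nu\nl2{\na\varpi}^2=0,\qquad
\frac d{dt}\nl2{\na\varpi}^2+\nu\nl2{\Delta\varpi}^2\leq\frac1\nu\nl\infty U^2\nl2{\na\varpi}^2.
\]
We multiply these relations by $t-t_0$ and $(t-t_0)^2$ respectively, integrate from $t_0>0$ using the Gronwall lemma, and let $t_0\to0$. This bounds first $\int_0^Tt\nl2{\na\varpi}^2$ and then $\int_0^Tt^2\nl2{\Delta\varpi}^2$. We conclude with the Agmon inequality $\nl\infty{\na U}^2\leq C\nl2\varpi\nl2{\Delta\varpi}$.
\end{proof}

The trajectories of $U$ are unique by a theorem of Chemin and Lerner \cite{CL}. We need a quantitative form of the proof given by Dashti and Robinson \cite{DR}.

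\begin{lem}\label{stab}
Let $0<\delta\leq1$, let $\beta\in L^2(0,T)$, and let $Z_1,Z_2$ be continuous curves such that
\[|Z_1(t)-Z_2(t)|\leq W(t):=\delta+\int_0^t\bigl(|\beta|+|U(\cdot,Z_1)-U(\cdot,Z_2)|\bigr)\quad\text{on }[0,T].\]
Then $W(T)\leq C(\delta^{3/4}+\nt\beta)$.
\end{lem}

\begin{proof}
Lemma \ref{smooth} and the Cauchy-Schwarz inequality give
\[\exp\int_t^T\nl\infty{\na U}\leq\exp\bigl(C\sqrt{\ln(T/t)}\bigr)\leq Ct^{-1/8}.\]
They also give $W(t_0)\leq C\delta(1+\nt\beta)$ for $t_0=\delta^2T$. Since $W'\leq\nl\infty{\na U}W+|\beta|$, we have
\[W(T)\leq Ct_0^{-1/8}W(t_0)+C\int_{t_0}^Tt^{-1/8}|\beta|\,dt,\]
and the result follows.
\end{proof}

Problem \eqref{ode} has a solution by the Carath\'eodory theorem. It is equivalent to
\begin{equation}\label{integral}
X(t)=\tau\ell_0(1-e^{-t/\tau})+\int_0^t\bigl(1-e^{-(t-t')/\tau}\bigr)U(t',X(t'))\,dt',
\end{equation}
so uniqueness follows from Lemma \ref{stab} with $\beta=0$ and $\delta\to0$. The same argument applies to the equation $Z'=U(t,Z)$.

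\section{Test functions near the rigid body}\label{test}

For $e\in\R^2$ and $R\geq2r>0$ we define the truncated Stokeslet
\begin{equation*}
\Phi^e_{r,R}=-\na^\perp\bigl(f_{r,R}(|x|)\,x\cdot e^\perp\bigr),\qquad f_{r,R}(\xi)=f(\xi/r)-f(\xi/R)+\ln(R/r).
\end{equation*}

\begin{lem}\label{stokeslet}
Let $|e|=1$. The field $\Phi=\Phi^e_{r,R}$ is smooth and divergence free, and it has the following properties with universal constants.
\begin{enumerate}
\item $\Phi=\ln(R/r)e$ in $B_r$, and $\Phi=0$ outside $B_{2R}$.
\item For every divergence free $v\in H^1_{\rm loc}$,
\begin{equation}\label{green}
\int\na v:\na\Phi=4\pi\int(\kappa_r-\kappa_R)\,v\cdot e.
\end{equation}
\item $\nl2\Phi\leq CR$, $\ \nl{4/3}{\na\Phi}\leq C\sqrt R$ and $\bigl|\nl2{\na\Phi}^2-4\pi\ln(R/r)\bigr|\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $-\na^\perp(x\cdot e^\perp)=e$.

Let $G(\xi)=g(\xi/r)-g(\xi/R)$, which is supported in $[r,2R]$. Let $M$ be the smooth, compactly supported radial function whose radial derivative is $G(\xi)/\xi$. Then
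\begin{gather*}
\curl\Phi=-\Bigl(f_{r,R}''+\frac3{|x|}f_{r,R}'\Bigr)x\cdot e^\perp=-e^\perp\cdot\na M=e\cdot\na^\perp M,\\
-\Delta M=-\frac{G'(|x|)}{|x|}=4\pi(\kappa_r-\kappa_R).
\end{gather*}
Since $\na^\perp\curl v=\Delta v$, we obtain $\int\na v:\na\Phi=\int\curl v\,\curl\Phi=-\int\Delta M\,v\cdot e$. This is \eqref{green}.

In $B_{2R}$ we have $|\na\Phi|\leq C/|x|$ and $\Phi=\ln\bigl(R/\max(|x|,r)\bigr)e+O(1)$. The first two bounds in (3) follow by integration. The third follows from \eqref{green} with $v=\Phi$.
\end{proof}

Formula \eqref{green} with $r=\ep$ produces $\bar u_\ep$, whereas we want $h'$. Lemma \ref{rigid} only shows that their difference is bounded in $L^2(0,T)$. The next lemma removes this difference, up to a small error and a term proportional to the angular velocity.

\begin{lem}\label{corrector}
Let $S$ be as in Lemma \ref{rigid} and let $K\geq16$. There exist $b\in\R^2$ and divergence free fields $\chi^e\in H^1(\R^2)$, depending linearly on $e\in\R^2$, with the following properties. The constants are universal.
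\begin{enumerate}
\item $\chi^e$ vanishes in $S$ and outside $B_{2K}$, $\nl2{\na\chi^e}\leq C|e|$ and $|b|\leq C$.
\item If $v\in H^1(\R^2)$ is divergence free and equal to $a+\omega x^\perp$ in $S$, then
\[\Bigl|\int\na v:\na\chi^e-\Bigl(\int\kappa v-a+\omega b\Bigr)\cdot e\Bigr|\leq\frac{C|e|}{\sqrt{\ln K}}\nl2{\na v}.\]
\end{enumerate}
\end{lem}

\begin{proof}
All the constructions below are linear in $e$, and we write the estimates for $|e|=1$.

\emph{Step 1: an exact corrector.} Let $\mathcal H$ be the space of divergence free $z\in H^1_{\rm loc}(\R^2)$ such that $\na z\in L^2$ and $z=0$ in $S$. By Lemma \ref{rigid}, it is a Hilbert space for the norm $\nl2{\na z}$, and the linear form $z\mapsto\int\kappa z\cdot e$ has norm at most $C$. Let $\Gamma\in\mathcal H$ represent this form:
\begin{equation}\label{riesz}
\int\na z:\na\Gamma=\int\kappa z\cdot e\quad\text{for all }z\in\mathcal H,\qquad\nl2{\na\Gamma}\leq C.
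\end{equation}
The field $z_0=\na^\perp(\eta|x|^2/2)$ is equal to $x^\perp$ in $B_1$. It is odd, so $\int\kappa z_0=0$. Define $b$ by $b\cdot e=\int\na z_0:\na\Gamma$. For $v$ as in (2), we can take $z=v-a-\omega z_0$ in \eqref{riesz}, and we find
\[\int\na v:\na\Gamma=\Bigl(\int\kappa v-a+\omega b\Bigr)\cdot e.\]
It remains to construct $\chi^e\in\mathcal H$, vanishing outside $B_{2K}$, such that $\nl2{\na(\chi^e-\Gamma)}\leq C/\sqrt{\ln K}$.

\emph{Step 2: behavior at infinity.} We use the hole-filling argument. For $r\geq2$, let $I(r)=\int_{|x|>r}|\na\Gamma|^2$ and let $c_r$ be the mean of $\Gamma$ on $A_r=\{r<|x|<2r\}$. Write $\Gamma-c_r=\na^\perp\psi_r$ with $\psi_r$ of mean zero on $A_r$, and set
\[z_r=\na^\perp\bigl((1-\eta(x/r))\psi_r\bigr).\]
Then $z_r=0$ in $B_r$ and $z_r=\Gamma-c_r$ outside $B_{2r}$. Two applications of the Poincar\'e inequality give $\|\na z_r\|_{L^2(A_r)}\leq C\|\na\Gamma\|_{L^2(A_r)}$. For $z=z_r$ the right-hand side of \eqref{riesz} vanishes, so
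\[I(2r)=-\int_{A_r}\na z_r:\na\Gamma\leq C\bigl(I(r)-I(2r)\bigr).\]
Hence $I(2r)\leq\frac C{C+1}I(r)$. It follows that $I(r)\leq Cr^{-2\alpha}$ and $\nl2{\na z_r}\leq Cr^{-\alpha}$ for a universal $\alpha>0$. The Poincar\'e inequality also gives $|c_{2r}-c_r|\leq C\sqrt{I(r)}$ and, together with Lemma \ref{rigid}, $|c_2|\leq C$. Thus $|c_r|\leq C$ whenever $r\geq2$ is a power of 2.

\emph{Step 3: truncation.} Let $r$ be the power of 2 in $(\sqrt K/2,\sqrt K]$, so that $K/(2r)\geq K^{1/4}\geq2$. We set
\[\chi^e=\Gamma-z_r-c_r+\frac{\Phi^{c_r}_{2r,K}}{\ln(K/(2r))}.\]
This field is equal to $\Gamma$ in $B_r$ and vanishes outside $B_{2K}$. By Step 2 and Lemma \ref{stokeslet},
\[\nl2{\na(\chi^e-\Gamma)}\leq CK^{-\alpha/2}+\frac C{\sqrt{\ln K}}\leq\frac C{\sqrt{\ln K}}.\qedhere\]
\end{proof}

\section{The drag law}\label{drag}

For $\ep^{1/4}\leq R\leq\frac12$ we set $\tau_R=m\ln(R/\ep)/(4\pi\nu)$. Note that $\frac34\tau\leq\tau_R\leq\tau$. Recall that $\lambda$ is defined in \eqref{lambda}.

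\begin{prop}\label{propdrag}
Let $\ep^{1/4}\leq R\leq\frac12$. There exists $\beta$ with $\nt\beta\leq C/\sqrt L$ such that the solution $V\in H^1(0,T)$ of
\begin{equation}\label{eqV}
\tau_RV'+V=\bar u_R+\beta,\qquad V(0)=\ell_0,
\end{equation}
satisfies
\begin{gather}
\Bigl|h(t)-\int_0^tV\Bigr|+\tau|h'(t)-V(t)|\leq C\sqrt{RL}\quad\text{for almost all }t,\label{hV}\\
\tau\nt{V'}\leq C\bigl(1+\lambda+\nt{\bar u_R}\bigr).\label{force}
\end{gather}
\end{prop}

\begin{proof}
We apply Lemma \ref{corrector} with $S=\Omega_0/\ep$ and $K=\ep^{-1/4}$. For $e$ in the canonical basis we define
\[\Phi(t,x)=\Phi^e_{\ep,R}(x-h(t)),\qquad\chi(t,x)=Q(t)\,\chi^{Q(t)^Te}\Bigl(\frac{Q(t)^T(x-h(t))}\ep\Bigr),\]
and $\varphi=\Phi-4\pi\chi$. Since $h$ and $\theta$ are Lipschitz, $\varphi$ belongs to $H^1((0,T)\times\R^2)$. It is divergence free and equal to $\ln(R/\ep)e$ in $\Omega(t)$. We examine the terms of \eqref{weak} for this test function.

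\emph{The viscous term.} We use \eqref{green} for $\Phi$. For $\chi$ we apply Lemma \ref{corrector} to the field \eqref{rescaled}. The two contributions of $\bar u_\ep$ cancel, and we obtain
\[\int\na u:\na\varphi=4\pi\bigl(h'-\bar u_R-\ep\theta'Qb-\beta\bigr)\cdot e\quad\text{with }|\beta|\leq\frac{CY}{\sqrt L}.\]
This identity defines $\beta$. The rotation term is a time derivative, because $\theta'Qb=-(Qb^\perp)'$. So the integral of $\ep\theta'Qb$ over $(0,t)$ is bounded by $C\ep$.

\emph{The momentum of the fluid.} The field $\chi$ vanishes outside the disk $B=B(h,2\ep^{3/4})$, and $\nl2{\na\chi}\leq C$. Hence $\nl2\chi\leq C\ep^{3/4}$, and $|\int_\F u\cdot\varphi|\leq CR$. This also holds at $t=0$.

\emph{The transport terms.} By Lemma \ref{apriori}, $\nl4u+\nl8u\leq CY$. Since $\partial_t\Phi=-h'\cdot\na\Phi$,
\[\int|u||\partial_t\Phi+u\cdot\na\Phi|\leq\bigl(|h'|\nl4u+\nl8u^2\bigr)\nl{4/3}{\na\Phi}\leq C\sqrt{RL}\,Y^2.\]
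Differentiating the definition of $\chi$ and using Lemma \ref{apriori}, we get
\[\nl2{\partial_t\chi}\leq C(|h'|+\ep K|\theta'|)\leq C\ep^{-1/4}Y.\]
The H\"older inequality gives $\|u\|_{L^2(B)}\leq C\ep^{3/8}Y$ and $\|u\|^2_{L^4(B)}\leq C\ep^{3/8}Y^2$. Therefore
\[\int|u||\partial_t\chi+u\cdot\na\chi|\leq C\ep^{1/8}Y^2\leq C\sqrt R\,Y^2.\]

We now divide \eqref{weak} by $4\pi\nu$ and find, for almost all $t$,
\[\tau_R(h'(t)-\ell_0)+h(t)=\int_0^t(\bar u_R+\beta)+q(t),\qquad|q(t)|\leq C\sqrt{RL}.\]
Thus $d=h-\int_0^tV$ satisfies $\tau_Rd'+d=q$ and $d(0)=0$. It follows that $|d|\leq\nl\infty q$ and $\tau_R|d'|\leq2\nl\infty q$, which proves \eqref{hV}.

Finally, $V-\ell_0e^{-t/\tau_R}$ is the convolution in time of $\bar u_R+\beta$ with the kernel $\tau_R^{-1}e^{-t/\tau_R}\one_{t>0}$, whose integral is 1. Hence $\nt V\leq C\lambda+\nt{\bar u_R+\beta}$, and \eqref{force} follows from \eqref{eqV}.
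\end{proof}

\section{Estimate of the fluid velocity}\label{fluid}

We show in this section that $u-U$ is controlled by any approximation of the force $mh''$. It will be important that the constant below does not depend on $s$.

\begin{prop}\label{propfluid}
Let $V\in H^1(0,T)$ with $V(0)=\ell_0$, and set $\gamma=\sqrt L\,\bigl(\ep+m\|h'-V\|_{L^\infty(0,T)}\bigr)$. For all $s\in(0,\frac12]$,
\[\|u-U\|_{L^2(0,T;H^{1-s})}\leq C\bigl(s^{-1/2}m\nt{V'}+\gamma^{s/4}\bigr).\]
\end{prop}

The choice $V\equiv\ell_0$ gives $\gamma\leq C\sqrt L(\ep+\sqrt m)$. So for bodies of bounded density the fluid converges at an algebraic rate.

\begin{proof}
By Lemma \ref{apriori} we may assume that $\gamma\leq1$. Let $N=\gamma^{-1/4}$. Then $\ep\sqrt L\leq N^{-4}$ and $m|h'-V|\sqrt L\leq N^{-4}$. Let $H_N$ be the space of divergence free $L^2$ fields with Fourier transform supported in $\overline{B_N}$, and let $J$ be the orthogonal projection of $L^2$ onto $H_N$. For $\varphi\in H_N$ and $k\leq2$ we have $\nl\infty{\na^k\varphi}\leq CN^{k+1}\nl2\varphi$.

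\emph{Step 1: an equation in the full plane.} Let $\varphi\in H_N$. Let $\psi(t,\cdot)$ be the stream function of $\varphi-\varphi(h(t))$ which vanishes at $h(t)$, and set
\[\zeta=\zeta[\varphi]=\na^\perp\Bigl(\eta\Bigl(\frac{x-h(t)}\ep\Bigr)\psi\Bigr).\]
Then $\varphi-\zeta=\varphi(h)$ in $B(h,\ep)$, and $\zeta$ is supported in $B(h,2\ep)$. The construction commutes with translations, so $\partial_t\zeta=\sum_jh_j'\bigl(\zeta[\partial_j\varphi]-\partial_j\zeta[\varphi]\bigr)$. Since $\psi$ and $\na\psi$ vanish at $h$, the Taylor formula gives
\begin{equation}\label{zeta}
\ep^{-1}|\zeta|+|\na\zeta|\leq CN^2\nl2\varphi,\qquad|\partial_t\zeta|\leq CN^2|h'|\nl2\varphi.
\end{equation}
We define $\Xi(t)\in H_N$ by
\[\int\Xi\cdot\varphi=\int_\F u\cdot(\varphi-\zeta)+m(h'-V)\cdot\varphi(h)\quad\text{for all }\varphi\in H_N.\]
We use $\varphi-\zeta$ in \eqref{weak}, with $c=\varphi(h)$, and we subtract the identity $[mV\cdot c]_0^t=\int_0^tm(V'\cdot c+V\cdot c')$. The result is the integrated form of
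\begin{equation}\label{eqXi}
\frac d{dt}\int\Xi\cdot\varphi+\nu\int\na u:\na\varphi=\int w\otimes w:\na\varphi-mV'\cdot\varphi(h)+\mathcal R(\varphi),
\end{equation}
where
\[\mathcal R(\varphi)=-\int_\F u\cdot\partial_t\zeta-\int w\otimes w:\na\zeta+\nu\int\na u:\na\zeta+m(h'-V)\cdot(h'\cdot\na\varphi)(h).\]
By \eqref{zeta}, \eqref{energy} and Lemma \ref{apriori},
\begin{equation}\label{rest}
|\mathcal R(\varphi)|\leq CN^2\bigl(\ep|h'|+\ep\nl4u^2+\ep Y+m|h'-V||h'|\bigr)\nl2\varphi\leq CN^{-2}Y^2\nl2\varphi.
\end{equation}
The space $H_N$ is separable. So, after modification on a null set of times, $\Xi$ belongs to $W^{1,1}(0,T;H_N)$, and $\Xi(0)$ is given by the initial data.

\emph{Step 2: comparison of $\Xi$ and $u$.} The definition of $\Xi$ and \eqref{zeta} show that
\begin{equation}\label{Xi0}
\nl2{\Xi-J(\one_\F u)}\leq C(\ep^2N^2+N^{-3})\leq CN^{-3},
\end{equation}
and this also holds at $t=0$. Moreover $\nl2{J(\one_\Omega u)}\leq CN\|u\|_{L^1(\Omega)}\leq CN\ep Y$. Hence
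\begin{equation}\label{Xi1}
\nl2{\Xi-Ju}\leq CN^{-3}Y,\qquad\nl2\Xi\leq C,\qquad\nl2{\na\Xi}\leq CY.
\end{equation}
Consequently, for $0\leq\sigma\leq1$,
\begin{equation}\label{Xi2}
\nh{1-\sigma}{u-\Xi}+\nh{1-\sigma}{U-JU}\leq CN^{-\sigma}Y.
\end{equation}
Set $z=\Xi-JU$ and $\widetilde z=w-U-z$. By \eqref{Xi0}, $\nl2{z(0)}\leq CN^{-3}$. The fields $w$, $U$ and $z$ are bounded by $C$ in $L^2$ and by $C\sqrt Y$ in $L^4$, so the same is true of $\widetilde z$. We also have
\[\widetilde z=(w-u)+(u-\Xi)-(U-JU),\qquad\nl2{w-u}\leq C\sqrt\ep\,Y.\]
Thus $\nl2{\widetilde z}\leq C\min(1,Y/N)\leq C\sqrt{Y/N}$. Interpolating between $L^2$ and $L^4$, we get
\begin{equation}\label{ztilde}
\nl p{\widetilde z}\leq CN^{-s}\sqrt Y,\qquad\text{where }\frac1p=\frac14+\frac s2.
\end{equation}

\emph{Step 3: energy estimate in $H^{-s}$.} We subtract the equation of $U$ from \eqref{eqXi}. For almost all $t$ and all $\varphi\in H_N$,
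\[\int\partial_tz\cdot\varphi+\nu\int\na z:\na\varphi=\int(w\otimes w-U\otimes U):\na\varphi-mV'\cdot\varphi(h)+\mathcal R_1(\varphi).\]
Here $\mathcal R_1(\varphi)=\mathcal R(\varphi)+\nu\int\na(\Xi-Ju):\na\varphi$, which is bounded by $CN^{-1}Y^2\nl2\varphi$ in view of \eqref{rest} and \eqref{Xi1}.

We take $\varphi=(1-\Delta)^{-s}z(t)$. The embeddings $H^\sigma\hookrightarrow L^{2/(1-\sigma)}$ have uniformly bounded norms for $0\leq\sigma\leq\frac12$. Therefore
\begin{gather*}
\nl{2/(1-s)}{\na\varphi}\leq C\nh{1-s}z,\qquad\nl pz\leq C\nh{1/2-s}z\leq C\nh{-s}z^{1/2}\nh{1-s}z^{1/2}.
\end{gather*}
In addition, $\nl2\varphi\leq\nh{-s}z$ and $\nl\infty\varphi\leq Cs^{-1/2}\nh{1+s}\varphi=Cs^{-1/2}\nh{1-s}z$. We write
\[w\otimes w-U\otimes U=(z+\widetilde z)\otimes w+U\otimes(z+\widetilde z)\]
and apply the H\"older inequality with exponents $p$, $4$ and $2/(1-s)$. With \eqref{ztilde}, this gives
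\begin{multline*}
\frac12\frac d{dt}\nh{-s}z^2+\nu\nh{1-s}z^2\leq\nu\nh{-s}z^2+CN^{-1}Y^2\nh{-s}z\\
+C\Bigl(\sqrt Y\nh{-s}z^{1/2}\nh{1-s}z^{1/2}+N^{-s}Y+s^{-1/2}m|V'|\Bigr)\nh{1-s}z.
\end{multline*}
By the Young inequality,
\[\frac d{dt}\nh{-s}z^2+\nu\nh{1-s}z^2\leq CY^2\nh{-s}z^2+CN^{-2s}Y^2+Cs^{-1}m^2|V'|^2.\]
Since $\int_0^TY^2\leq C$, the Gronwall lemma yields
\[\|z\|_{L^2(0,T;H^{1-s})}\leq C\bigl(N^{-s}+s^{-1/2}m\nt{V'}\bigr).\]
We conclude by \eqref{Xi2} with $\sigma=s$.
\end{proof}

\section{Passing to the limit}\label{pass}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the fluid.} Let $1/\ln L\leq s\leq\frac12$ and $R=L^{-8/s}$. Then $\ln(1/R)\leq8(\ln L)^2$, so $R\geq\ep^{1/4}$ for small $\ep$. Let $V$ be given by Proposition \ref{propdrag}. Since $m=4\pi\nu\tau/L$, relation \eqref{hV} shows that $\gamma\leq C\sqrt R$, and hence $\gamma^{s/4}\leq C/L$. Proposition \ref{propfluid} and \eqref{force} give
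\begin{equation}\label{boot}
\|u-U\|_{L^2(0,T;H^{1-s})}\leq\frac C{\sqrt s}\,\frac{1+\lambda+\nt{\bar u_R}}L.
\end{equation}
By Lemma \ref{apriori}, $\nt{\bar u_R}\leq C\ln L$. In view of \eqref{lambda}, the right-hand side of \eqref{boot} is therefore at most $C/\sqrt{sL}$. We combine this with \eqref{moll} for $s=1/\ln L$ and obtain, for every $A>0$,
\begin{equation}\label{averages}
\nt{\bar u_r-\bar U_r}\leq Ce^A\frac{\ln L}{\sqrt L}\qquad\text{if }r=L^{-A}.
\end{equation}

Now fix $s\in(0,\frac12]$. If $s\geq1/\ln L$, then \eqref{averages} with $A=8/s$ and Lemma \ref{smooth} give $\nt{\bar u_R}\leq C_s$. So \eqref{boot} implies \eqref{mainfluid}. If $s<1/\ln L$, then $L\leq e^{1/s}$ and \eqref{mainfluid} follows from Lemma \ref{apriori}.

\emph{Step 2: the body.} We apply Proposition \ref{propdrag} again, this time with $R=L^{-4}$. By \eqref{force}, \eqref{lambda} and Lemma \ref{apriori}, we have $\tau\nt{V'}\leq C\sqrt L$. Since $\tau-\tau_R=4\tau\ln L/L$, equation \eqref{eqV} can be written as
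\[\tau V'+V=U(t,h)+\beta_1+\beta_2,\]
with
\[\beta_1=\bar U_R-U(t,h),\qquad\beta_2=\bar u_R-\bar U_R+\beta+\frac{4\ln L}L\tau V'.\]
From \eqref{averages} we get $\nt{\beta_2}\leq C\ln L/\sqrt L$. Next,
\[|\beta_1|\leq C\min\bigl(\nl\infty U,R\nl\infty{\na U}\bigr)\leq C\sqrt R\;t^{-1/4}\nl\infty U^{1/2}\bigl(\sqrt t\,\nl\infty{\na U}\bigr)^{1/2},\]
so $\|\beta_1\|_{L^1(0,T)}\leq C\sqrt R$ by Lemma \ref{smooth}.

The function $d=\int_0^tV-X$ satisfies $d(0)=d'(0)=0$ and
\[\tau d''+d'=q:=U(t,h)-U(t,X)+\beta_1+\beta_2.\]
Thus $\tau d'$ and $d$ are the convolutions of $q$ with $e^{-t/\tau}$ and $1-e^{-t/\tau}$ respectively, and $|d|+\tau|d'|\leq\int_0^t|q|$. Together with \eqref{hV}, this gives
\[|h-X|+\tau|h'-X'|\leq CL^{-3/2}+\int_0^t\bigl(|\beta_2|+|U(\cdot,h)-U(\cdot,X)|\bigr).\]
For small $\ep$ we have $CL^{-3/2}\leq1/L$. Lemma \ref{stab} with $\delta=1/L$ bounds the right-hand side by $C(L^{-3/4}+\ln L/\sqrt L)$. This proves \eqref{mainbody}.
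\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $U_n$ and $X_n$ be the functions $U$ and $X$ associated with the $n$-th solution. The distribution $\dive v_0$ belongs to $H^{-1}$ and is supported at the origin, so it vanishes. Hence $U_n(0)\rightharpoonup\mathbb Pv_0=v_0$.

The sequence $U_n$ is bounded in the energy space, and $\partial_tU_n$ is bounded in $L^2(0,T;H^{-1})$. By the Aubin-Lions lemma and the uniqueness of Leray solutions, $U_n\to v$ weakly in $L^2(0,T;H^1)$ and strongly in $L^2(0,T;L^2_{\rm loc})$. The assertions on $u_n$ now follow from \eqref{mainfluid}, \eqref{energy} and Lemma \ref{apriori}, since the area of the body tends to 0.

On any disk $B$ we have $\|z\|_{L^\infty(B)}\leq C_B\|z\|_{L^2(B)}^{1/2}\|z\|_{W^{1,\infty}}^{1/2}$. By Lemma \ref{smooth}, the functions $\|U_n-v\|_{W^{1,\infty}}^{1/2}$ are bounded in $L^{4/3}(0,T)$. Therefore
\begin{equation}\label{L1Linf}
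U_n\to v\quad\text{in }L^1(0,T;L^\infty(B)).
\end{equation}

By \eqref{mainbody}, it suffices to prove (1)--(3) with $X_n$ in place of $h_n$. In case (3), formula \eqref{integral} gives $|X_n'-\ell_n|\leq C(1+|\ell_n|)/\tau_n\to0$.

In cases (1) and (2), the integral term in \eqref{integral} is bounded in $H^1(0,T)$ by Lemma \ref{smooth}, so it converges uniformly along a subsequence. The other term is bounded and converges locally uniformly on $(0,T]$. It converges uniformly on $[0,T]$ in case (2), and in case (1) if $a=0$. Let $Z$ be the resulting limit of $X_n$. By \eqref{L1Linf} and dominated convergence, $U_n(\cdot,X_n)\to v(\cdot,Z)$ in $L^1(0,T)$. Passing to the limit in \eqref{integral}, we see that $Z$ solves the stated problem. Its solution is unique, so the whole sequence converges. In case (2), differentiating \eqref{integral} shows that $X_n'$ also converges uniformly.
\end{proof}

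\section{Optimality of the rates}\label{opt}

We prove Theorem \ref{sharp}. The body is the homogeneous disk $B_{\ep/2}$ of mass $m=4\pi\nu/L$, so that $\tau=1$. We take
\[\ell_0=\lambda e_1,\qquad u_0=\frac{\Phi^{\ell_0}_{\ep,2\ep}}{\ln2},\]
with $\lambda=1$ for part (1) and $\lambda=\sqrt{EL/(8\pi\nu)}$ for part (2). The field $u_0$ is smooth, divergence free and equal to $\ell_0$ on the body. For a disk and such $H^1$ data, a global strong solution exists by \cite{TT}. We have $\nl2{u_0}\leq C\ep\sqrt L$, so for small $\ep$
\begin{equation}\label{E0}
E_0\leq m\lambda^2+C\ep^2L\leq E.
\end{equation}
The norms of $U$ in $L^\infty(0,T;L^2)$ and $L^2(0,T;L^\infty)$ are $O(\ep\sqrt L)$. By \eqref{integral}, $X$ differs from
\[X_0(t)=\lambda(1-e^{-t})e_1\]
by $O(\ep\sqrt L)$ in $W^{1,\infty}(0,T)$. It is therefore enough to bound $u$ and $h-X_0$ from below. Theorem \ref{main} gives
\begin{equation}\label{known}
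\|h-X_0\|_{W^{1,\infty}(0,T)}\to0,\qquad\|u\|_{L^2(0,T;L^2)}\leq C/\sqrt L.
\end{equation}

\begin{proof}[Proof of part (1)]
By \eqref{known}, the body stays in $B_2$. We can use in \eqref{weak} the fixed test function $\Phi^{e_1}_{2,4}/\ln2$, which is equal to $e_1$ in $B_2$. Integrating the viscous term by parts, we get
\[m|h_1'(t)-1|\leq C\bigl(\nl2{u(t)}+\nl2{u_0}+\|u\|_{L^2(0,T;L^2)}\bigr).\]
We integrate over $(0,T)$. Since $h_1'\to e^{-t}$ uniformly and $m=4\pi\nu/L$, we obtain $\|u\|_{L^2(0,T;L^2)}\geq c/L$.
\end{proof}

\begin{proof}[Proof of part (2)]
The idea is that a fast body leaves behind the fluid that it has set in motion. It therefore dissipates slightly more energy than \eqref{ode} predicts. Let $r=L^{-1/16}$.

\emph{Step 1.} We claim that
\begin{equation}\label{wake}
\nt{\bar u_r}\leq C/\sqrt L.
\end{equation}
Let $V$ be given by Proposition \ref{propdrag} with $R=L^{-16}$, and let $N$ and $\Xi$ be as in the proof of Proposition \ref{propfluid}. As in Section \ref{pass}, we have $m\nt{V'}\leq C/\sqrt L$ and $\gamma\leq C\sqrt R$, so $N\geq L^2/C$. By \eqref{eqXi} and \eqref{rest},
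\[\nh{-3}{\partial_t\Xi}\leq C\bigl(\nl2u+\nl2u^2+m|V'|+N^{-2}Y^2\bigr).\]
Convolution with $\kappa_r$ maps $H^{-3}$ to $H^1$ with norm at most $Cr^{-4}=CL^{1/4}$. Using \eqref{known} and \eqref{Xi0}, we infer that $\Xi_r=\kappa_r*\Xi$ satisfies
\[\nh1{\Xi_r(0)}+\int_0^T\nh1{\partial_t\Xi_r}\leq CL^{-1/4}.\]
By \eqref{known}, $h_1'\geq\sqrt L/C$. So for every smooth $\phi\in H^1$,
\[\int_0^T|\phi(h(t))|^2dt\leq\frac C{\sqrt L}\int_\R\sup_{x_2}|\phi|^2\,dx_1\leq\frac C{\sqrt L}\nh1\phi^2.\]
We write $\Xi_r(t,h(t))=\Xi_r(0,h(t))+\int_0^t(\partial_t\Xi_r)(t',h(t))\,dt'$ and use the Minkowski inequality. This gives $\nt{\Xi_r(\cdot,h)}\leq C/\sqrt L$. Finally, \eqref{Xi2} with $\sigma=1$ shows that $|\bar u_r-\Xi_r(\cdot,h)|\leq CY/(rN)\leq CY/L$. The claim follows.

\emph{Step 2.} The kernel $\kappa_{\ep/4}$ is radial and supported in $\overline{B_{\ep/2}}$, so $\bar u_{\ep/4}=h'$. Set $\delta=\ln L/(32L)$. By Lemma \ref{stokeslet}, for $|e|=1$ and small $\ep$,
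\[\nl2{\na\Phi^e_{\ep/4,r}}^2\leq4\pi\Bigl(L-\frac{\ln L}{16}\Bigr)+C\leq4\pi L(1-\delta).\]
From \eqref{green} and the Cauchy-Schwarz inequality we deduce that
\[\nu\nl2{\na u}^2\geq m(1+\delta)|h'-\bar u_r|^2.\]
We insert this in \eqref{energy}, use \eqref{E0} and divide by $m$. For almost all $t$,
\[|h'(t)|^2+2(1+\delta)\int_0^t|h'-\bar u_r|^2\leq\lambda^2+C.\]
On the other hand, $|X_0'(t)|^2+2\int_0^t|X_0'|^2=\lambda^2$. We put $d=h-X_0$, expand the squares around $X_0'$ and drop the nonnegative quadratic terms. By \eqref{wake}, $\int_0^T|X_0'||\bar u_r|\leq C$. Hence
\[2\delta\int_0^t|X_0'|^2+2X_0'(t)\cdot d'(t)+4(1+\delta)\int_0^tX_0'\cdot d'\leq C.\]
We integrate over $t\in(0,T)$, and we integrate by parts in the terms containing $d'$. Since $|X_0'|=|X_0''|=\lambda e^{-t}$, we obtain
\[\delta\lambda^2\leq C+C\lambda\|d\|_{L^\infty(0,T)}.\]
Now $\delta\lambda^2=E\ln L/(256\pi\nu)$ and $\lambda\leq C\sqrt L$. So $\|d\|_{L^\infty(0,T)}\geq c\ln L/\sqrt L$ for small $\ep$.
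\end{proof}

\end{document}
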